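# Strongly closed subgroups of finite, locally finite and compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$ we give a necessary and sufficient description of the strongly closed $p$-subgroups of any finite, locally finite or compact group. For finite and compact groups the description is a bijective parametrization.

## 1. Introduction

Let $S$ be a Sylow $p$-subgroup of a finite group $G$. A subgroup $A$ of $S$ is *strongly closed* if it contains every element of $S$ that is $G$-conjugate to an element of $A$. The intersection of $S$ with a normal subgroup is an example, and the basic problem is to find the others. For $p=2$ this was studied by Glauberman [Gla66] when $|A|=2$, by Goldschmidt [Gol74] when $A$ is abelian, and by Foote [Foo97] in general. Flores and Foote [FF09] treated odd primes. Let $\mathcal O_A(G)$ be the largest normal subgroup $N$ such that $A\cap N$ is Sylow in $N$. They proved that, modulo $\mathcal O_A(G)$, the normal closure of $A$ is a direct product of simple groups from an explicit list, extended by diagonal and field automorphisms.

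That theorem has two limitations. First, it gives a necessary condition: every listed simple group occurs, but not every configuration it describes is strongly closed (Section 4.1). Second, it concerns finite groups only, and its authors end by proposing infinite groups as a next step. We give an exact classification, and prove it for all locally finite groups and all compact groups, with no chain, rank or countability conditions.

The list of simple groups in [FF09] has been used to study simplicity of fusion systems [OR21]. For infinite groups, Mislin and Thévenaz [MT91] proved the $Z^*$-theorem for compact Lie groups. Broto, Levi and Oliver [BLO24] use strongly closed subgroups to study fusion systems of locally finite groups. For connected compact Lie groups, strong closure appears in the work of Ishiguro [Ish87] and Notbohm [Not94] on kernels of maps between classifying spaces. We claim no novelty for the connected simple case (Lemma 2.7), but include a proof.

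Our arguments use [Foo97], [FF09] and [BK19], and therefore the Classification of Finite Simple Groups.

### 1.1. Statement of Results

Throughout, $p$ is any prime and $G$ is either locally finite (and discrete) or compact Hausdorff. Homomorphisms are continuous, and $\operatorname{cl}$ denotes closure. A *$p$-subgroup* means a compact pro-$p$ subgroup, so it is finite when $G$ is discrete or a Lie group. The union of the $p$-subgroups is the set $G_p$ of *$p$-elements*.

A subset $X\subseteq G_p$ is a *strongly closed set* if it is invariant under conjugation and meets every $p$-subgroup in a subgroup. It is *relatively closed* if it is topologically closed in $G_p$. This is automatic when $G$ is discrete.

Suppose $G$ has a *Sylow subgroup* $S$, meaning a directed union of $p$-subgroups that contains a conjugate of every $p$-subgroup. Finite, profinite, compact Lie and countable locally finite groups all have one. Then $X\mapsto X\cap S$ and $A\mapsto\bigcup_g A^g$ are inverse bijections between strongly closed sets and strongly closed subgroups of $S$. In a profinite group, $X$ is relatively closed exactly when $A$ is closed. We work with sets because they make sense without a Sylow subgroup.

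Let $L$ be a non-abelian simple group, identified with its inner automorphism group. A *standard set* for $L$ is a subset $Y\subseteq\operatorname{Aut}(L)$ from the following list. Here $k$ is a finite or locally finite field, and compact simple Lie groups are connected with trivial center.

1. **(i)** $p$ is odd, and $L$ is of Lie type over $k$ with $\operatorname{char}k\ne p$, or is a compact simple Lie group. All finite $p$-subgroups of $L$ are abelian, $b\ge1$, and $L$ has an element of order $p^{b+1}$. Here $Y=\{y\in\operatorname{Aut}(L): y^{p^b}=1\}$.
2. **(ii)** $L$ is $U_3(k)$, $Sz(k)$ or $Re(k)$ with $\operatorname{char}k=p$. Here $Y$ is the union of the conjugates of $Z(U)$, where $U$ is a maximal unipotent subgroup. In the Ree groups $Z(U)$ may also be replaced by $U'$.
3. **(iii)** $p=3$, and $L$ is $G_2(k)$ with $\operatorname{char}k\neq3$, or the compact group $G_2$. Here $Y$ consists of $1$ and the elements of order $3$ whose centralizer in the algebraic or compact group has type $A_2$.
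4. **(iv)** $(L,p)$ is $(J_2,3)$, $(Co_2,5)$, $(Co_3,5)$, $(HS,5)$, $(Mc,5)$ or $(J_4,11)$. Here $Y$ is the union of the centers of the Sylow $p$-subgroups.
5. **(v)** $(L,p)=(J_3,3)$. Here $Y$ is the union of the centers, or of the commutator subgroups, of the Sylow $3$-subgroups.

In cases (ii) to (v), $Y\subseteq L$ and $L$ has non-abelian finite $p$-subgroups. The standard sets for a given $L$ are well-ordered by inclusion.

A *constraint* on a group $K$ is a pair $(\pi,Y)$, where $\pi:K\to\operatorname{Aut}(L)$ is a homomorphism whose image contains $L$, and $Y$ is standard for $L$. Constraints that differ by an isomorphism of simple groups are identified. An element $x$ *satisfies* the constraint if $\pi(x)\in Y$. For a set $\mathcal C$ of constraints put
$$X(K,\mathcal C)=\{x\in K_p:\ \pi(x)\in Y\ \text{ for all }(\pi,Y)\in\mathcal C\}.$$
If $K\trianglelefteq G$, then $G$ permutes the constraints on $K$ by conjugation.

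**Theorem 1.1.** *Let $G$ be a finite, locally finite or compact group. A subset $X$ of $G$ is a relatively closed strongly closed set if and only if $X=X(K,\mathcal C)$ for a closed normal subgroup $K$ and a $G$-invariant set $\mathcal C$ of constraints on $K$. One may take $K=\operatorname{cl}\langle X\rangle$.*

Call such a pair $(K,\mathcal C)$ *reduced* if the following hold.

- (R1) $K=\operatorname{cl}\langle K_p\rangle$.
- (R2) Distinct members of $\mathcal C$ have distinct kernels.
- (R3) For each member of $\mathcal C$, we have $|\pi(K):L|_p\le p^b$ in case (i), and $\pi(K)=L$ in the other cases.

**Theorem 1.2.** *Let $G$ be finite or compact. Then $(K,\mathcal C)\mapsto X(K,\mathcal C)$ is a bijection from the reduced pairs onto the relatively closed strongly closed sets. If $X$ corresponds to $(K,\mathcal C)$ and $N$ is the intersection of the kernels in $\mathcal C$, then:*

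1. *$K=\operatorname{cl}\langle X\rangle$;*
2. *$N$ is the largest closed normal subgroup of $K$ with $N_p\subseteq X$;*
3. *$\prod_{\mathcal C}L_\pi\le K/N\le\prod_{\mathcal C}\operatorname{Aut}(L_\pi)$, where $L_\pi$ is the simple group belonging to $\pi$ and the products are Cartesian.*

For finite $G$ this lists every strongly closed subgroup of $S$ exactly once, in terms of the normal structure of $G$.

**Corollary 1.3.** *If a simple locally finite or compact group $G$ has a relatively closed strongly closed set other than $\{1\}$ and $G_p$, then $G$ appears in (i) to (v) and the set is $Y\cap G$ for a standard $Y$. In particular, a non-linear simple locally finite group has no such set.*

The next result removes the hypothesis $G=\langle A^G\rangle$ from the first assertion of [FF09, Corollary 1.4].

**Corollary 1.4.** *Let $A\le S$ be strongly closed in a finite group $G$, and let $\overline G=G/\mathcal O_A(G)$. Then $N_{\overline G}(\overline A)$ controls strong $\overline G$-fusion in $\overline S$.*

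Section 2 contains Sylow arguments and the facts needed about simple groups. Section 3 proves the main results. The examples in Section 4 show that uniqueness fails for locally finite groups, and that Theorem 1.1 fails for locally compact groups that are unions of compact open subgroups.

## 2. Preliminary Results

A compact group is the inverse limit of its Lie quotients. A compact Lie group $G$ has a Sylow subgroup $S$ that normalizes a maximal torus $T$, with $S\cap T=T_p$ and $S/T_p$ a Sylow $p$-subgroup of $N_G(T)/T$ [BLO07, §9]. We use freely that finite simple groups and compact simple Lie groups have solvable outer automorphism groups. For an abelian group, $\Omega_j$ denotes the subgroup of elements of order dividing $p^j$.

**Lemma 2.1.** *If $x,y\in G_p$, there is $h\in\operatorname{cl}\langle x,y\rangle$ such that $x$ and $y^h$ lie in a common $p$-subgroup. Every $p$-element of a quotient of $G$ lifts to a $p$-element.*

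*Proof.* We may assume $G=\operatorname{cl}\langle x,y\rangle$, so $G$ is compact. By compactness and Zorn's Lemma there is a minimal closed subgroup $D$ meeting both $x^G$ and $y^G$. In any Lie quotient of $D$, some finite $p$-subgroup contains conjugates of the images of the two chosen elements. By minimality, its preimage is $D$. Hence $D$ is pro-$p$, and we conjugate $D$ to contain $x$.

For the second assertion, let $g$ be any preimage of the $p$-element $\overline g$. The map $\mathbb Z_p\to\operatorname{cl}\langle\overline g\rangle$ lifts to the compact abelian group $\operatorname{cl}\langle g\rangle$, because the Pontryagin dual of $\mathbb Z_p$ is divisible. ∎

**Lemma 2.2.** *Let $X$ be a strongly closed set in $G$ and $N$ a closed normal subgroup.*

1. *If $G/N$ is discrete or a Lie group, then $XN/N$ is strongly closed.*
2. *If $y\in G_p\cap XN$, then $y=xn$ with $x\in X$ and $n\in N$ lying in a common $p$-subgroup. In particular, $y\in X$ if $N_p\subseteq X$.*

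*Proof.* (1) Suppose $x,y\in X$ and $Q=\langle\overline x,\overline y\rangle$ is a finite $p$-group. With $h$ as in Lemma 2.1, we have $\langle x,y^h\rangle\subseteq X$. Since $\overline h\in Q$, this subgroup covers $Q/\Phi(Q)$, so it maps onto $Q$.

(2) Take $x_0\in X\cap yN$. By Lemma 2.1, some conjugate $x$ of $x_0$ under $\operatorname{cl}\langle x_0,y\rangle$ lies in a $p$-subgroup with $y$. That group is abelian modulo $N$, so $xN=yN$. ∎

We use the finite classification in the following form. It combines [Foo97] with [FF09, Theorem 1.2 and Propositions 2.5 and 2.7].

**Theorem 2.3** (Foote; Flores–Foote).

*(a) Let $L$ be a finite non-abelian simple group with Sylow $p$-subgroup $T$. Its strongly closed sets other than $\{1\}$ and $L_p$ are the sets $Y\cap L$ with $Y$ standard. In case (i), $T$ is homocyclic and $N_L(T)$ acts irreducibly and nontrivially on $\Omega_1(T)$. In all cases, if $1<A<B<T$ are strongly closed, then $N_L(T)$ acts nontrivially on $B/A$.*

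*(b) Let $1\ne A\le S$ be strongly closed in a finite group $G=\langle A^G\rangle$ with $\mathcal O_A(G)=1$. Then $G$ has non-abelian simple normal subgroups $L_1,\dots,L_r$ such that, with $T_i=S\cap L_i$,*
$$S=T_1\cdots T_rA\qquad\text{and}\qquad 1<A\cap L_i<T_i .$$
*If $L_i$ is not in case (i), then $A$ induces inner automorphisms on $L_i$.*

A chain $1<A<B<T$ occurs only in case (i), in the Ree groups and in $J_3$. The factorization of $S$ follows from $G=(L_1\times\dots\times L_r)DA_F$ in [FF09], where $A_F\le A$ normalizes the $p'$-group $D$.

**Lemma 2.4.** *Let $L$ be a finite group in case (i), let $L\le H\le\operatorname{Aut}(L)$, and let $P$ be a Sylow $p$-subgroup of $H$. Put $T=P\cap L$, let $p^a$ be its exponent, and let $|P:T|=p^c$.*

1. *$P=T\rtimes\langle f\rangle$ for some $f$, with $c<a$, $C_T(f)=\Omega_{a-c}(T)$ and $[T,f]=\Omega_c(T)$.*
2. *For every $b$, the set $\{y\in P:y^{p^b}=1\}$ is the subgroup $\Omega_b(T)\Omega_b(\langle f\rangle)$.*
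3. *If $A\le P$ is strongly closed in $H$, with $P=TA$ and $A\cap T=\Omega_b(T)$, then $c\le b$ and $A$ has exponent dividing $p^b$.*

*Proof.* (1) Let $\mathcal L(q)$ be the universal version of $L$. By [FF09, Proposition 2.4(7)], $p$ divides neither the order of its center nor the order of the outer diagonal group. If $p=3$, then $L$ is not of type $D_4$ or ${}^3D_4$, whose Sylow $3$-subgroups are non-abelian. So the Sylow $p$-subgroups of $\operatorname{Out}(L)$ are cyclic and induced by field automorphisms [GLS98, 2.5.12].

After conjugating in $\operatorname{Aut}(L)$, we may assume that $P$ contains a field automorphism $f$ of order $p^c$ together with a Sylow $p$-subgroup of $C_L(f)$. The fixed group of $f$ on $\mathcal L(q)$ is $\mathcal L(q_0)$, where $q=q_0^{p^c}$.

Let $m$ be the order of $q$ modulo $p$. This is also the order of $q_0$. An abelian Sylow $p$-subgroup of $\mathcal L(q)$ is homocyclic of exponent $|q^m-1|_p$, with rank depending only on $m$ and the type [FF09, Proposition 2.4]. The same applies to $q_0$. Since $|q^m-1|_p=p^c|q_0^m-1|_p$, we get $c<a$ and $C_T(f)=\Omega_{a-c}(T)$. Finally, $[T,f]\cong T/C_T(f)$ forces $[T,f]=\Omega_c(T)$.

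(2) By (1), $f\equiv1\pmod p$ in $\operatorname{End}(T)$. If $\psi\equiv1\pmod p$, the binomial theorem shows that $1+\psi+\dots+\psi^{p-1}$ is $p$ times a unit, as $p$ is odd. Hence for $t\in T$ and $\phi\in\langle f\rangle$ we have $(t\phi)^{p^b}=t^{\sigma}\phi^{p^b}$, where $\sigma$ is $p^b$ times a unit. This gives (2).

(3) Since $A\trianglelefteq P$, we have $\Omega_c(T)=[T,A]\le A$, so $c\le b$.

Let $N=N_L(T)$. The $p'$-group $N/C_L(T)$ acts faithfully on $\Omega_1(T)$, which $f$ centralizes. So $[N,f]\le C_L(T)$. Frattini's Argument applied to $C_L(T)P\trianglelefteq NP$ gives $N=C_L(T)N_N(P)$. A Hall $p'$-subgroup $D$ of $N_N(P)$ therefore satisfies $C_T(D)=1$, by Theorem 2.3(a).

Now $D$ normalizes $A$ and $[P,D]\le T$. So $A=(A\cap T)C_A(D)$, with $C_A(D)\cap T=1$. Thus $|C_A(D)|=p^c\le p^b$, and (2) completes the proof. ∎

An infinite simple group $L$ of Lie type over $k$ is linear. It is the directed union of finite simple groups $L(k_0)$ of the same type over finite subfields. "Large" will mean containing a suitable fixed finite subset.

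**Lemma 2.5.** *Let $L$ be such a group and $Q$ a finite group of automorphisms of $L$. Every finite subset of $L$ lies in a finite simple $Q$-invariant subgroup. Every large subgroup of $L$ has trivial centralizer in $L$.*

*Proof.* Write $L\le GL(V)$ with $\dim V=d$. Choose $L_0=L(k_0)$ containing the given subset, with $|L_0|>(d^2)!$. Choose it so that $L_0$ and $L$, acting by conjugation on $\operatorname{End}(V)$, span the same algebra of operators.

Suppose $1\ne M\le L$ is normalized by $L_0$. The commutant of $M$ in $\operatorname{End}(V)$ is $L_0$-invariant, hence $L$-invariant. So $C_L(M)\trianglelefteq L$, and $C_L(M)=1$. Taking $M=L_0$ gives the last assertion.

Let $F$ be the finite group generated by the $Q$-conjugates of $L_0$, and let $M$ be a minimal normal subgroup of $F$. Since $C_L(M)=1$, it is the only one, so it is $Q$-invariant. It is a product of $n$ non-abelian simple groups. The partial products have strictly decreasing commutants, so $n\le d^2$. Hence $L_0$ normalizes each factor, each factor has trivial centralizer, and $n=1$. Then $F/M$ is solvable, so $L_0\le M$. ∎

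In a compact Lie group $G$, a *simple factor* is a connected normal subgroup of $G^0$ with simple Lie algebra. If $T$ is a maximal torus and $X$ is strongly closed, then $X\cap T$ is a subgroup invariant under the Weyl group. For a root $\alpha$, the formula $s_\alpha(t)=t\,\alpha^\vee(\alpha(t))^{-1}$ gives
$$\alpha^\vee(\alpha(t))\in X\qquad\text{for all }t\in X\cap T.\tag{2.1}$$

**Lemma 2.6.** *Let $X$ be strongly closed in a compact Lie group $G$, let $T$ be a maximal torus, and let $L$ be a simple factor with $L_p\not\subseteq X$. Then $\alpha(X\cap T)$ is finite for every root $\alpha$ of $L$. Every $x\in X$ that normalizes $T$ also normalizes $L$, and acts on it as an element of $T\cap L$.*

*Proof.* Suppose $\alpha(X\cap T)$ is infinite. By (2.1), $X$ contains the $p$-torsion of the image of $\beta^\vee$ for every Weyl conjugate $\beta$ of $\alpha$. These subgroups generate $(T\cap L)_p$. So $L_p\subseteq X$, a contradiction.

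For $t\in T_p$, the group $\langle x,t\rangle$ is a finite $p$-group, so $[t,x]\in X\cap T$. Thus $t\mapsto\alpha([t,x])$ maps the divisible group $T_p$ to a finite group, and is trivial. As $T_p$ is dense in $T$, the element $x$ fixes every root of $L$. The assertion follows. ∎

**Lemma 2.7.** *In a compact simple Lie group $L$ with Weyl group $W$, the strongly closed sets other than $\{1\}$ and $L_p$ are the sets $Y\cap L$ with $Y$ standard. Case (i) occurs exactly when $p\nmid|W|$.*

*Proof.* The Sylow subgroup is abelian exactly when $p\nmid|W|$, and then the sets in (i) are clearly strongly closed.

In $G_2$, a Sylow $3$-subgroup lies in $SU(3)$, and the $7$-dimensional representation restricts as $1+3+\overline3$. Central elements of order $3$ in $SU(3)$ have trace $-2$, and non-central ones have trace $1$. So the set in (iii) meets $SU(3)$ in its center, and is strongly closed.

Conversely, let $X\ne\{1\},L_p$ be strongly closed. It is the union of the conjugates of $B=X\cap T$. By Lemma 2.6, $B$ is finite and $X\cap N_L(T)=B$. If $p\nmid|W|$, then $W$ is irreducible on $\Omega_1(T)$, so $B=\Omega_b(T)$ for some $b$.

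Let $p=2$. Since $B\neq1$, some $t\in B$ and some root $\alpha$ have $\alpha(t)=-1$. Write $t=z\,\alpha^\vee(\sqrt{-1})$ with $z\in\ker\alpha$. Conjugating in the root $SU(2)$ takes $t$ into $N_L(T)\setminus T$, a contradiction.

Now let $p$ be odd and divide $|W|$. By inspection, the root system has a closed subsystem of type $A_{p-1}$, which consists of long roots in the case of $G_2$. It gives a homomorphism $SU(p)\to L$.

Suppose a root of this subsystem is nontrivial on $B$. By (2.1), $B$ contains the image of every diagonal matrix of order $p$ in $SU(p)$. One of these is $\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, with $\zeta$ of order $p$. It is conjugate to a cyclic permutation matrix, whose image lies in $N_L(T)\setminus T$. This is again a contradiction.

So all roots of one length are trivial on $B$. They span a sublattice of $2$-power index in the root lattice, except for the long roots of $G_2$, where the index is $3$. The root lattice is the character group of $T$. Hence $L=G_2$, $p=3$ and $B=Z(SU(3))$. ∎

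**Proposition 2.8.** *Every standard set $Y$ is closed in $\operatorname{Aut}(L)$, is invariant under conjugation, and meets each finite $p$-subgroup of $\operatorname{Aut}(L)$ in a subgroup. In cases (ii) to (v), the standard sets are all the strongly closed sets of $L$ other than $\{1\}$ and $L_p$.*

*Proof.* Closedness is clear. In case (i) so is invariance, and we consider a finite $p$-subgroup $Q$ of $\operatorname{Aut}(L)$.

- If $L$ is finite, apply Lemma 2.4(2).
- If $L$ is infinite of Lie type, then by Lemma 2.5, $Q$ acts faithfully on a finite simple subgroup containing an element of order $p^2$. That subgroup has abelian Sylow $p$-subgroups, so it is in case (i) by Theorem 2.3(a). Apply Lemma 2.4(2) to it.
- If $L$ is a compact Lie group, then $p\nmid|W|$ implies $p\nmid|\operatorname{Out}(L)|$. So $Q$ lies in $L$ and is abelian.

In the other cases, the last assertion holds for finite $L$ by Theorem 2.3(a), and for compact $G_2$ by Lemma 2.7.

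For large finite subfields $k_0\subseteq k_1$, each standard set of $L(k_1)$ meets $L(k_0)$ in the corresponding standard set. This is immediate in (iii). In (ii) it follows from Sylow's Theorem, because $Z(U(k_1))\cap U(k_0)=Z(U(k_0))$, and likewise for $U'$. Taking unions gives the last assertion over infinite fields.

Finally, there are at most two standard sets in these cases and they are nested. So automorphisms of $L$ preserve each of them. ∎

## 3. The Proofs of the Main Theorems

By Proposition 2.8, every set $X(K,\mathcal C)$ in Theorem 1.1 is strongly closed and relatively closed.

For the converse, replace $G$ by $K=\operatorname{cl}\langle X\rangle$. Let $X^*$ be the set of $p$-elements satisfying every constraint that holds on all of $X$. This family of constraints is invariant under the original group, and $X\subseteq X^*$. So it suffices to prove the following.

$(*)$ *If $X$ is strongly closed and $G=\operatorname{cl}\langle X\rangle$, then $X^*\subseteq\operatorname{cl}(X)$.*

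Constraints on a discrete or Lie quotient $\overline G=G/N$ pull back to $G$. Hence the image of $X^*$ lies in $(\overline X)^*$. Together with Lemma 2.2(2) this gives:
$$\text{if }N_p\subseteq X\text{ and }(\overline X)^*=\overline X,\text{ then }X^*=X.\tag{3.1}$$

### 3.1. The Proof of Theorem 1.1 for Finite Groups

Let $A=X\cap S$. By (3.1) we may assume $\mathcal O_A(G)=1$, and we may also assume $A\ne1$. Use the notation of Theorem 2.3(b). Let $\pi_i:G\to\operatorname{Aut}(L_i)$ be the conjugation action, and put
$$A_i=A\cap L_i,\qquad B_i=\pi_i(A)\cap L_i .$$
Both are strongly closed in $L_i$, and $A_i\le B_i$.

We claim that $A_i=B_i$. For $t\in B_i$, there is $a=tz\in A$ with $z\in C_S(L_i)$. If $h\in L_i$ and $t^h\in T_i$, then $a^h=t^hz$ lies in $S$, hence in $A$. Therefore
$$t^ht^{-1}=a^ha^{-1}\in A_i.$$
If $B_i=T_i$, the Focal Subgroup Theorem gives $T_i\le A_i$, which is false. So $B_i<T_i$, and $N_{L_i}(T_i)$ centralizes $B_i/A_i$. Theorem 2.3(a) now proves the claim.

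Let $Y_i$ be the standard set with $Y_i\cap T_i=A_i$. Then $\pi_i(A)\subseteq Y_i$. In case (i) this is Lemma 2.4(3), and in the other cases $\pi_i(A)=B_i$. So $X$ satisfies each $(\pi_i,Y_i)$.

Let $s\in S\cap X^*$, and write $s=t_1\cdots t_ra$ with $t_i\in T_i$ and $a\in A$. Since $Y_i\cap\pi_i(S)$ is a subgroup, we get
$$t_i=\pi_i(s)\pi_i(a)^{-1}\in Y_i\cap T_i=A_i.$$
Thus $s\in A$, and $X^*=X$. ∎

### 3.2. The Proof of Theorem 1.1 for Locally Finite Groups

We use the following theorem of Borovik and Karhumäki [BK19, Theorem 1]; see also Buturlakin [Bu18]. It applies to locally finite groups of finite centralizer dimension, and so to locally finite linear groups.

> *Such a group has normal subgroups $R\le E$, with $R$ solvable and $E$ of finite index, such that $E/R$ is a finite direct product of non-abelian simple groups. Each factor is finite or of Lie type over a locally finite field.*

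Let $G=\langle X\rangle$ and $g\in G_p\setminus X$. We must find a constraint that holds on $X$ and fails on $g$. By Zorn's Lemma there is a normal subgroup $M$ maximal subject to $g\notin XM$. After factoring it out,
$$g\in XM\quad\text{for every }1\ne M\trianglelefteq G.\tag{3.2}$$
By Section 3.1 we may assume $G$ is infinite.

The finite subgroups $F$ with $g\in F=\langle X\cap F\rangle$ form a directed set with union $G$. For each $F$, Section 3.1 gives a constraint $(\pi_F,Y_F)$, with simple group $L_F$, that holds on $X\cap F$ and fails on $g$. Fix an ultrafilter on this directed set that contains each set $\{F:F\ge F_0\}$. "Almost all" refers to this ultrafilter.

**Step 1.** *If $1\ne y\in G$, then $\pi_F(y)\ne1$ for almost all $F$.*

The elements killed by almost all $\pi_F$ form a normal subgroup $M$. If $g=xm$ with $x\in X$ and $m\in M$, then $\pi_F(g)=\pi_F(x)\in Y_F$ for almost all $F$, which is false. So $M=1$ by (3.2).

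A nontrivial subnormal subgroup of an almost simple group contains the socle. Hence
$$\pi_F(M\cap F)\ge L_F\ \text{ for almost all }F,\quad\text{whenever }M\ne1\text{ is subnormal in }G.\tag{3.3}$$
In particular, two nontrivial subnormal subgroups of $G$ never commute.

**Step 2.** *$G$ is linear.*

We show that the groups $\pi_F(F)$ have faithful representations of bounded degree. In cases (ii) to (v), $\pi_F(F)=L_F$ and this is clear.

In case (i), the Lie rank of $L_F$ is bounded in terms of $p$. Indeed, a group of large rank involves the alternating group of degree $p^2$, whose Sylow $p$-subgroups are non-abelian. So $\operatorname{Inndiag}(L_F)$ has a faithful representation of bounded degree, on a Lie algebra.

The $p$-elements of $\operatorname{Aut}(L_F)/\operatorname{Inndiag}(L_F)$ form a cyclic group of field automorphisms. Also $\pi_F(F)$ is generated by elements of order dividing $p^b$, and $p^b<|g|$ because $\pi_F(g)\notin Y_F$. Thus $\pi_F(F)\cap\operatorname{Inndiag}(L_F)$ has index less than $|g|$ in $\pi_F(F)$. Inducing gives the required representation.

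As in Mal'cev's local theorem, the ultraproduct of these representations is a finite-dimensional representation of $G$. It is faithful by Step 1.

**Step 3.** *$L\le G\le\operatorname{Aut}(L)$ for an infinite simple group $L$ of Lie type over a locally finite field.*

Apply the theorem of Borovik and Karhumäki. By (3.3), $R=1$, the group $L=E$ has only one simple factor, and $C_G(L)=1$. It is infinite because it has finite index.

**Step 4.** *The inclusion $G\le\operatorname{Aut}(L)$ gives the required constraint.*

Suppose first that almost all $(\pi_F,Y_F)$ are in case (i). Since $p^b<|g|$, almost all have the same $b$. Then $g^{p^b}\ne1$, while $x^{p^b}=1$ for all $x\in X$ by Step 1.

Each finite simple subgroup $L(k_0)$ embeds in almost all $\pi_F(F)$, and hence in almost all $L_F$. So the finite $p$-subgroups of $L$ are abelian. By (3.3), $L$ has an element of order $p^{b+1}$. These two facts exclude characteristic $p$, where an abelian Sylow $p$-subgroup is elementary. So $\{y\in\operatorname{Aut}(L):y^{p^b}=1\}$ is standard, and it contains $X$ but not $g$.

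Otherwise almost all $(\pi_F,Y_F)$ are in cases (ii) to (v). By (3.3), $L$ has a non-abelian finite $p$-subgroup, and $L_p\not\subseteq X$.

Let $1\ne x\in X$. By Lemma 2.5 there are arbitrarily large $x$-invariant finite simple subgroups $M\le L$. When $M$ is large, its Sylow $p$-subgroups are non-abelian, $M_p\not\subseteq X$, and $[M,x]=M$. So $H=M\langle x\rangle$ is generated by $X\cap H$.

By Section 3.1, some constraint $(\pi,Y)$ on $H$ holds on $X\cap H$ and fails on an element of $M_p$. Its simple group is then $\pi(M)\cong M$, which is not in case (i). Hence $\pi(x)\in\pi(M)$, so $x$ acts on $M$ as an element $y_M\in M$. If $M\le M'$ are two such subgroups, then $y_{M'}y_M^{-1}\in C_L(M)=1$. Therefore $x$ acts on all of $L$ as $y_M$, and $x\in L$.

This proves $G=L$. By Theorem 2.3(a), every large $L(k_0)$ is in case (ii) or (iii), and so $L$ is too. By Proposition 2.8, $X$ itself is standard, and it does not contain $g$. ∎

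### 3.3. The Proof of Theorem 1.1 for Compact Groups

In the next two lemmas, $G$ is a compact Lie group and $X$ is a strongly closed set with $G=\operatorname{cl}\langle X\rangle$. We do not assume that $X$ is relatively closed.

**Lemma 3.1.** *If $G^0$ is semisimple, then $X^*=X$.*

*Proof.* Use induction on $\dim G$. Dimension zero is Section 3.1. Otherwise let $L$ be a simple factor.

Suppose $L_p\subseteq X$, and let $N$ be the product of the conjugates of $L$. Each $p$-element of $N$ lies in a maximal torus of $N$, so is a product of commuting $p$-elements of the factors. Thus $N_p\subseteq X$, and induction and (3.1) apply.

So assume $L_p\not\subseteq X$. Every element of $X$ normalizes a maximal torus, so Lemma 2.6 gives $G=LC$ with $C=C_G(L)$. Let $\pi:G\to L/Z(L)$ be the projection. Let $T$ be a maximal torus of $L$ with Weyl group $W$, and put
$$B=\{t\in T_p:\pi(t)\in\pi(X)\}.$$
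For $t\in B$, choose $x=tz\in X$ with $z\in C$. If $n\in N_L(T)$, then $x$ commutes with $x^n$, so $t^{-1}t^n=x^{-1}x^n\in X$. Thus $[B,W]\subseteq X$.

Since $[T_p,W]=T_p\not\subseteq X$, we have $B\ne T_p$. Also $\pi(X)\ne\{1\}$, because $X$ generates a dense subgroup. By Lemma 2.7, $Y=\pi(X)$ is standard. So either $p\nmid|W|$, or $L=G_2$ and $p=3$. In both cases $Z(L)$ is a $p'$-group, and by (3.1) we may factor it out.

Now $G=L\times C$. In both cases $B=[B,W]$, so $Y\subseteq X$. It follows that $X=Y\times(X\cap C)$. The constraint $(\pi,Y)$, together with induction applied to $C$, gives $X^*=X$. ∎

**Lemma 3.2.** *Let $R$ be the identity component of $Z(G^0)$. Then $X\cap R$ is dense in $R$.*

*Proof.* Let $R_1$ be the identity component of the closure of the group $X\cap R$. Then $X\cap R$ has finite image in $R/R_1$. For $x\in X$ we have $[R_p,x]\subseteq X\cap R$, so the connected group $[R,x]$ lies in $R_1$.

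Hence in $\widetilde G=G/R_1(G^0)'$ the identity component $\widetilde R$ is central. It has index $n=|G:G^0|$. The transfer $y\mapsto y^n$ is a continuous homomorphism from $\widetilde G$ onto the torus $\widetilde R$.

Let $x\in X$, and let $T$ be a maximal torus containing $x^n$, with Weyl group $W$. The element $u=\prod_{w\in W}(x^n)^w$ lies in $X\cap C_T(W)$. The index $m=|C_T(W):R|$ is finite and independent of $T$, and $u^m\in X\cap R$. In $\widetilde G$, the elements $u^m$ and $x^{n|W|m}$ have the same image.

So the surjection $\widetilde G\to\widetilde R$ given by $y\mapsto y^{n|W|m}$ carries the image of $X$ into a finite subgroup. As $X$ generates a dense subgroup, $\widetilde R=1$. Therefore $R=R_1$. ∎

We now prove $(*)$. First let $G$ be a Lie group and $g\in X^*$. Lemma 3.1 applied to $G/R$ gives $g\in XR$. By Lemma 2.2(2), $g=xt$ with $x\in X$ and $t\in R_p$. By Lemma 3.2, $t$ is a limit of elements $t_j\in X\cap R$. Each $\langle x,t_j\rangle$ is a finite $p$-group, so $xt_j\in X$. Thus $g\in\operatorname{cl}(X)$.

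For an arbitrary compact group, this shows $X^*\subseteq\operatorname{cl}(X)M$ whenever $G/M$ is a Lie group. Every neighborhood of $1$ contains such an $M$, so $X^*\subseteq\operatorname{cl}(X)$. This completes the proof of Theorem 1.1. ∎

### 3.4. The Proof of Theorem 1.2

Given $X$, put $K=\operatorname{cl}\langle X\rangle$. Among the constraints on $K$ that hold on $X$ and have a given kernel, keep the one with smallest $Y$. The resulting set $\mathcal C$ is $G$-invariant, and $X=X(K,\mathcal C)$ by $(*)$. Conditions (R1) and (R2) are clear.

In cases (ii) to (v), $\pi(X)\subseteq L$ gives $\pi(K)=L$. In case (i), the finite solvable group $\pi(K)/L$ admits no constraints. By Section 3.1, all its $p$-elements lie in the image of $X$, so they have order at most $p^b$. Its Sylow $p$-subgroups are cyclic, so (R3) holds. This proves surjectivity.

Now let $(K,\mathcal C)$ be any reduced pair, let $X=X(K,\mathcal C)$, and let overbars denote passage to $K/N$.

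*Proof of (3).* Let $\pi\neq\pi'$ belong to $\mathcal C$. Proper quotients of $\pi'(K)$ are solvable, so (R2) gives $\ker\pi'\not\le\ker\pi$. Hence $\pi(\ker\pi')\ge L_\pi$. Since $L_\pi$ is perfect, taking commutators shows that any finite intersection of such kernels also covers $L_\pi$. By compactness, so does $\bigcap_{\pi'\ne\pi}\ker\pi'$. Thus the compact group $\overline K$ contains each coordinate subgroup $L_\pi$, and so contains their Cartesian product.

*Proof of (1).* Let $M=\operatorname{cl}\langle X\rangle$. By lifting $p$-elements, $\overline X=\overline K\cap\prod Y_\pi$. As $Y_\pi\cap L_\pi$ generates $L_\pi$, we get $\overline M\ge\prod L_\pi$.

By (R3) and Lemma 2.4(1), each $p$-element of $\pi(K)$ lies in $L_\pi Y_\pi$. (When $L_\pi$ is a Lie group of positive dimension, it already lies in $L_\pi$.) So every $p$-element of $\overline K$ can be multiplied into $\overline X$ by an element of $\prod L_\pi$. Hence $K_p\subseteq M_pN$. Since $N_p\subseteq X\subseteq M_p$, Lemma 2.2(2) applied to $M_p$ gives $K_p\subseteq M$. By (R1), $M=K$.

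*Proof of (2).* Clearly $N_p\subseteq X$. A closed normal subgroup of $K$ not contained in $N$ covers some $L_\pi$. It therefore contains a $p$-element that violates $(\pi,Y_\pi)$.

By (1) and (2), $X$ determines $K$ and $N$. By (3), the $L_\pi$ are the minimal closed normal subgroups of $\overline K$, and $\pi$ is the conjugation action on $L_\pi$. Finally, $Y_\pi$ is determined by $Y_\pi\cap L_\pi=\overline X\cap L_\pi$. This proves injectivity. ∎

### 3.5. The Proofs of Corollaries 1.3 and 1.4

In Corollary 1.3 we have $K=G$ and $\mathcal C\ne\emptyset$, and every $\pi$ is an isomorphism onto its simple group. So $X=Y\cap G$ for the smallest $Y$ that occurs.

In Corollary 1.4 we may assume $\mathcal O_A(G)=1$. Let $K=\langle A^G\rangle$. The subgroup $\mathcal O_A(K)$ is normal in $G$, hence trivial. By Theorem 1.2, $K$ lies between $E=\prod L_\pi$ and $\prod\operatorname{Aut}(L_\pi)$.

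The group $B=A\cap E$ is abelian, and each $\Omega_j(B)$ is strongly closed in $G$. Lemma 2.4(1) and (R3) give
$$[A,A]\le B\qquad\text{and}\qquad[\Omega_j(B),A]\le\Omega_{j-1}(B).$$
So $A$ has a central series of strongly closed subgroups. By [AKO11, Proposition I.4.6], this means that $A$ is normal in the fusion system of $G$, which is the assertion. ∎

## 4. Examples

In this section $p$ is odd.

### 4.1. Field automorphisms

Choose $q_0$ with $|q_0-1|_p=p$, and let $q=q_0^{p^c}$ with $c\ge2$. Let $G=PSL_2(q)\langle f\rangle$, where $f$ is a field automorphism of order $p^c$. Then $S=T\langle f\rangle$ with $T$ cyclic of order $p^{c+1}$.

For each $1\le b\le c$, the subgroup $\Omega_b(T)\langle f\rangle$ has normal closure $G$ and has the shape described in [FF09, Theorem 1.2(i)]. By Lemma 2.4 it is strongly closed only for $b=c$. This is the restriction imposed by (R3). For $b=c$ the subgroup has nilpotency class $c$, so there is no bound on the class of $A$ even when $\mathcal O_A(G)=1$.

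### 4.2. Locally constant functions

Let $L=PSL_2(q)$ with $|q-1|_p=p^2$, and let $Y=\{y\in L:y^p=1\}$. Let $G$ be the locally finite group of locally constant functions from the Cantor set to $L$.

For each subset $\Delta$ of the Cantor set, the evaluation maps at the points of $\Delta$ form a reduced family of constraints. The set they define is $\{g:g(\Delta)\subseteq Y\}$, which depends only on the closure of $\Delta$. So the uniqueness in Theorem 1.2 fails for locally finite groups.

When $\Delta$ is dense, the resulting set $X$ generates $G$, and no nontrivial normal subgroup has all its $p$-elements in $X$. Yet $G$ has no minimal normal subgroup. Thus the direct product of simple groups in the finite theorem has no counterpart here, while Theorem 1.1 still applies.

### 4.3. Unions of compact open subgroups

Locally compact groups in which every compact subset lies in a compact subgroup include both of our classes. We show that Theorem 1.1 does not extend to them.

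Keep $L$ and $Y$ from Section 4.2. Take copies $L_i$ of $L$, each with an element $u_i$ of order $p^2$ and a copy $Y_i$ of $Y$. Take cyclic groups $\langle e_i\rangle$ of order $p^2$ and $\langle z\rangle$ of order $p$. Put
$$G_n=L_1\times\dots\times L_n\times\prod_{i>n}\langle e_i\rangle\times\langle z\rangle,\qquad X_n=Y_1\times\dots\times Y_n\times\prod_{i>n}\langle e_i^p\rangle\times\{1\}.$$
Embed $G_n$ as an open subgroup of $G_{n+1}$ by sending $e_{n+1}$ to $u_{n+1}z^{-1}$ and using the identity on the other factors. Then $X_{n+1}\cap G_n=X_n$. So $X=\bigcup X_n$ is a topologically closed, strongly closed set in the locally compact group $G=\bigcup G_n$, and $z\notin X$.

The group $\langle X\rangle$ contains every $L_n$, and $u_n=e_nz$ converges to $z$. Hence $\operatorname{cl}\langle X\rangle$ contains $z$ and every $e_n$, and so equals $G$. If $X=X(K,\mathcal C)$ with $K$ closed, then $K=G$. But every constraint on $G$ kills the central element $z$. This would give $z\in X$, a contradiction.
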